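\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm}
\usepackage[shortlabels]{enumitem}
\usepackage{listings}
\usepackage{xspace}
\usepackage{hyperref}

\setlist{noitemsep}
\setlist[enumerate,1]{label=(\alph*)}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1.}\ }
\newcommand{\sieve}{\textsc{Sieve}\xspace}
\newcommand{\slice}{\textsc{Slice}\xspace}
\newcommand{\shuffle}{\textsc{Shuffle}\xspace}
\newcommand{\balance}{\textsc{Balance}\xspace}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\pmin}{p_{\min}}
\newcommand{\mat}{\bm{M}}
\newcommand{\rw}{\bm{P}}
\newcommand{\win}{\bm{W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ot}{\widetilde{O}}
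\newcommand{\plu}{\mathit{plu}}
\newcommand{\cnt}{\mathit{cnt}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\lead}{lead}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Poi}{Poi}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}

\title{Plurality Consensus via Sieving:\\A Square-Root Trade-off Between Time and Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each of $n$ nodes holds one of $k$ opinions, and the most frequent opinion leads by $\alpha n$ nodes.
The nodes have to find this opinion while communicating over an arbitrary, possibly changing, set of edges with mixing time $\tmix$.
Berenbrink, Friedetzky, Kling, Mallmann-Trenn, and Wastell solved this problem in $O(T\cdot\tmix)$ rounds with $\Ot(1+1/(\alpha^2T))$ bits per node, for any $T$.

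We reduce the memory to $\Ot\bigl(1+\min\{k,1/(\alpha\sqrt n)\}/T\bigr)$ bits.
In particular, $O(\log^2n)$ bits suffice to solve \emph{exact} plurality consensus in $\Ot(\sqrt n\cdot\tmix)$ rounds, for any number of opinions, and in $O(\tmix\log n)$ rounds once $\alpha\geq\sqrt{\log n/n}$.
The exact bound appears to be new even on the clique, where earlier protocols with small memory need linear time in the worst case.
For $k>1/\alpha$ we prove that the trade-off is optimal, up to logarithmic factors, among comparison-based protocols.
\end{abstract}

\section{Introduction}
In \emph{plurality consensus}, the $n$ nodes of a network start with opinions from a set of size $k$, and all of them have to learn which opinion is the most frequent one.
The nodes are usually thought of as small devices, so their memory matters as much as the run time.
The difficulty of an input depends on its \emph{bias} $\alpha=(n_1-n_2)/n$, where $n_1$ and $n_2$ are the two largest supports.
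A protocol is \emph{exact} if it also works for $\alpha=1/n$.

Berenbrink, Friedetzky, Kling, Mallmann-Trenn, and Wastell~\cite{BFKMW16} introduced a framework that treats many communication mechanisms at once.
An arbitrary \emph{communication pattern} determines which edges can be used in each round.
The only assumption is that a random walk on these edges mixes within $\tmix$ rounds.
Their main result~\cite[Theorem~2]{BFKMW16} is that, for every $T\in\mathbb N$, the protocol \shuffle finds the plurality opinion in $O(T\cdot\tmix)$ rounds with
\[
O\left(\frac{\log n\cdot\log k}{\alpha^2T}+\log k+\log\frac{\log n}{\alpha^2}+\log(T\cdot\tmix)\right)
\]
bits per node.
Their second protocol, \balance, needs about $\tmix$ rounds and $\Ot(k)$ bits.
(The notation $\Ot$ hides factors that are polylogarithmic in $n$.)
Let us call the product of the memory and the run time, the latter in units of $\tmix$, the \emph{cost} of a protocol.
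Then \shuffle has cost $\Ot(\alpha^{-2})$ and \balance has cost $\Ot(k)$.

In this paper we present a protocol \sieve of cost $\Ot(1+\min\{k,1/(\alpha\sqrt n)\})$.
In \shuffle, every single node collects enough samples to tell the plurality opinion from the others.
In \sieve, the network pools its samples, and it works on a random $\theta$-fraction of the opinions at a time.
Discarding the other opinions raises the bias to roughly $\alpha/\theta$.
For $\theta\approx\alpha\sqrt n$ this reaches the level $1/\sqrt n$ at which a population of size $n$ can amplify a bias reliably.
One of about $1/\theta$ attempts retains the plurality opinion, and exact counting reveals which one.
Table~\ref{tab:cost} compares the bounds.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\hline
Protocol & Cost & $\alpha=1/\sqrt n$ & $\alpha=1/n$\\
\hline
\shuffle~\cite{BFKMW16} & $\alpha^{-2}$ & $n$ & $n^2$\\
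\balance~\cite{BFKMW16} & $k$ & $n$ & $n$\\
\sieve & $1+\min\{k,1/(\alpha\sqrt n)\}$ & $1$ & $\sqrt n$\\
\hline
\end{tabular}
\caption{Cost up to logarithmic factors. The last two columns assume $k=\Theta(n)$.}
\label{tab:cost}
\end{table}

\subsection{Related Work}\label{sec:related}
We concentrate on results that allow a small bias or many opinions, and on the ideas that we borrow.

\myparagraph{Population Protocols}
Here one random pair of nodes interacts per step, and $n$ steps make one unit of \emph{parallel time}.
For $k=2$ on the clique, a line of work including~\cite{AGV15} led to an exact protocol with $O(\log n)$ states and $O(\log n)$ parallel time~\cite{DEGSSU21}.
Rybicki et al.~\cite{RSSV25} treat $k=2$ on general graphs.
For general $k$ on the clique, Bankhamer et al.~\cite{BBBEHKK22} solve the exact problem in parallel time $O(k\log n)$ with $O(k+\log n)$ states.
With slightly more states they obtain $O((n/n_1)\log n+\log^2n)$, provided that $n_1>n^{1/2+\varepsilon}$.

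The result closest to our bound for $\alpha=1/n$ concerns a different problem.
Araya and Sudo~\cite{AS24} decide in parallel time $\Ot(\sqrt n)$ whether two agents hold the same identifier.
They process about $\sqrt n$ identifiers at a time and make about $\sqrt n$ copies of each, so that equal identifiers meet by the birthday paradox.
We use the same idea of restricting and replicating.
Their protocol detects a single repetition; it does not compare supports.

\myparagraph{Pull Voting}
Ghaffari and Parter~\cite{GP16} and Berenbrink et al.~\cite{BFGK16} reach plurality consensus on the clique in polylogarithmic time with $\log k+O(1)$ bits, given a lead of order at least $\sqrt{n\log n}$.
Their protocols repeatedly square the opinion frequencies and then refill the population.
Our amplification step is a version of this mechanism.
Recent analyses of $h$-Majority~\cite{DRSSV26} and of the D\'ej\`aVu rule~\cite{DGGN26} give $\Ot(\sqrt{n/n_1})$ samples per node under a lead of order $\sqrt{n_1\log n}$.
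At this lead \sieve has cost $\Ot(\sqrt{n/n_1})$ as well, and its bound extends to all smaller leads.
Random walks were used to imitate uniform sampling on other graphs in~\cite{BCNPS15,BFKMW16}.

\myparagraph{Further Models}
On a static network of diameter $D$, Kuhn, Locher, and Schmid~\cite{KLS08} use hashing to find the most frequent element in $O(D+(F_2/n_1^2)\log k)$ rounds, where $F_2$ is the sum of the squared supports.
Su and Vu~\cite{SV19} need only $2^{O(\sqrt{\log n})}$ times the mixing time, with short messages but without a memory bound.
They also replicate values onto empty nodes to estimate frequency moments by gossip.
On static networks these bounds can be smaller than ours.
They rely on a spanning tree and on routing, respectively, and neither is available when the future edges are unknown.

\myparagraph{Load Balancing}
Balancing tokens is the basis of \balance; see~\cite{RSW98,SS12} for background.
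We use it to count the supporters of a single opinion exactly, and we bound the rounding errors by comparison with the continuous process, as in~\cite{RSW98}.

\subsection{Our Contribution}
We give a protocol for arbitrary communication patterns, and a variant of it for which we prove a nearly matching lower bound.

\myparagraph{\sieve}
Our main result is Theorem~\ref{thm:main}.
In the parametrization of~\cite{BFKMW16}, it says that $O(T\cdot\tmix)$ rounds can be achieved with
\begin{equation}\label{eq:tradeoff}
O\left(\log^2n\cdot\Bigl(1+\frac{\min\{k,1/\alpha\}}{T}\Bigr)\right)
\quad\text{and, if $T\geq\log n$, with}\quad
O\left(\log^2n\cdot\Bigl(1+\frac{\log^{3/2}n}{\alpha\sqrt n\,T}\Bigr)\right)
\end{equation}
bits per node.
Apart from the additive term $\log^2n$, this improves on \shuffle for all $T$ whenever $\alpha=o(1/\log n)$.
For large biases, or for few opinions, earlier protocols can be better by logarithmic factors.

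\sieve does not need to know $\alpha$, and its memory does not depend on the degrees.
It also handles ties, finds nearly most frequent opinions early, and profits from inputs with few close competitors (Theorem~\ref{thm:refined}).
As a population protocol it solves the exact problem in parallel time $O(\sqrt n\log^{5/2}n)$ with $O(\log^2n)$ bits (Corollary~\ref{cor:population}).
We are not aware of an earlier exact protocol with polylogarithmic memory that takes $o(n)$ parallel time on all inputs.

\myparagraph{\slice}
A protocol is \emph{comparison-based} if it only copies and compares opinions.
\shuffle is of this kind, whereas \sieve hashes opinions.
Our variant \slice is comparison-based and satisfies the same bound as in Theorem~\ref{thm:main}.
We show that, for $k>1/\alpha$, every comparison-based protocol has cost $\Omega(1/(\alpha\sqrt n\log n))$, even if only the stored opinions are charged and all other memory is free (Theorem~\ref{thm:lower}).
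This determines the trade-off in that class up to logarithmic factors.

We conjecture that $1+\min\{k,1/(\alpha\sqrt n)\}$ is the optimal cost of \emph{all} protocols, up to logarithmic factors.
We do not prove this.
Our lower bound does not cover protocols that compute with the bits of an opinion, and for $k$ much smaller than $1/\alpha$ it does not match the upper bound.

\section{Model \& General Definitions}\label{sec:model}
We use the model of~\cite{BFKMW16}.
The network is a graph $G=(V,E)$ with $n$ anonymous nodes, and node $u$ has an opinion $o_u\in[k]=\{1,\dots,k\}$.
The \emph{support} $f(i)$ of opinion $i$ is the number of nodes $u$ with $o_u=i$.
We write $n_1\geq n_2\geq\dots\geq n_k$ for the sorted supports and set $n_j=0$ for $j>k$.
A \emph{plurality opinion} has support $n_1$, and $i^*$ denotes a fixed one.
It is unique if the bias $\alpha=(n_1-n_2)/n$ is positive.
The nodes \emph{know} an opinion after a given round if all of them output it from then on.
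The memory of a protocol is the largest number of bits that a node keeps from one round to the next.
Nodes have private randomness and can sample from any distribution.

\myparagraph{Communication Model}
A communication pattern $(\mat_t)_{t\leq N}$ specifies the set of \emph{active} edges of every round $t$, and messages travel over active edges only.
The pattern is unknown to the nodes and independent of their random choices.
Let $d_t(u)$ be the number of active edges at $u$ in round $t$, and let $\Delta\leq n$ be an upper bound on all $d_t(u)$.
Standard examples are the \emph{diffusion model}, in which all edges are always active; the \emph{random matching model}, in which the active edges of different rounds are independent random matchings that contain each edge with probability at least $\pmin$; and the \emph{sequential model}, in which one uniformly random edge is active per round.

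\myparagraph{Notation}
We write $\log$ for the binary and $\ln$ for the natural logarithm, and $\disc(\bm x)=\max_ux(u)-\min_ux(u)$.
An event holds \emph{with high probability} (w.h.p.) if it has probability at least $1-n^{-c}$, where $c$ is any prescribed constant on which the hidden constants may depend.
Throughout, $n$ is sufficiently large.
We use the following Chernoff bound~\cite{MU05}: if $Z$ is Poisson distributed or a sum of independent indicators, then
\begin{equation}\label{eq:chernoff}
\Pr(Z\geq z)\leq2^{-z}\qquad\text{for all }z\geq6\,\E[Z].
\end{equation}

\myparagraph{Smoothing Property}
In round $t$, a random walk at $u$ crosses each active edge at $u$ with probability $1/(2\Delta)$ and stays with the remaining probability $1-d_t(u)/(2\Delta)$.
Its transition matrix $\rw_t$ is symmetric and doubly stochastic.

\begin{definition}[{cf.~\cite{BFKMW16}}]
A sequence of consecutive rounds is \emph{smoothing} if the product $\win$ of its transition matrices satisfies $\disc(\bm x\win)\leq n^{-5}$ for all $\bm x\in[0,1]^V$.
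The \emph{mixing time} $\tmix$ is the least number such that any $\tmix$ consecutive rounds are smoothing.
\end{definition}

Doubly stochastic matrices preserve $[0,1]^V$ and do not increase the discrepancy.
So a sequence that contains a smoothing sequence is smoothing itself.
Taking unit vectors for $\bm x$ shows that a smoothing sequence satisfies
\begin{equation}\label{eq:uniform}
\abs{\win[u,v]-1/n}\leq n^{-5}\qquad\text{for all }u,v\in V.
\end{equation}
The nodes can count rounds, and they know $n$, $k$, $\Delta$, and $\tmix$ (any upper bound can take the place of $\tmix$).
We assume that $k$, $\tmix$, and the horizon $N$ are polynomial in $n$, and that $N$ is large enough to cover our run times.
The following bounds are standard.

\begin{lemma}\label{lem:mixing}
Let $G$ be connected and $d$-regular with spectral gap $1-\lambda_2$.
Then w.h.p.\ $\tmix=O(\log n/\rho)$, where $\rho=(1-\lambda_2)/2$ in the diffusion model, $\rho=d\,\pmin(1-\lambda_2)/2$ in the random matching model, and $\rho=(1-\lambda_2)/n$ in the sequential model.
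\end{lemma}
\begin{proof}
Let $\bm x$ have sum zero.
We claim that $\E\norm{\bm x\rw_t}_2^2\leq(1-\rho)\norm{\bm x}_2^2$.
In the diffusion model ($\Delta=d$), the nontrivial eigenvalues of $\rw_t$ lie in $[0,1-\rho]$.
For a matching ($\Delta=1$), the squared norm drops by $(x(u)-x(v))^2/2$ for each active edge $\{u,v\}$, and $\sum_{\{u,v\}\in E}(x(u)-x(v))^2\geq d(1-\lambda_2)\norm{\bm x}_2^2$.
The sequential model is the case $\pmin=2/(nd)$.

By Markov's inequality, a given row of the product of $\tau$ consecutive matrices is at Euclidean distance more than $n^{-6}/2$ from the uniform vector with probability at most $4n^{12}e^{-\rho\tau}$.
If no row is that far, the rounds are smoothing.
A union bound over the rows and the starting times finishes the proof.
\end{proof}

\section{Protocol \sieve}\label{sec:sieve}
The protocol has one parameter $s\in[n]$, which determines its memory.
We describe it in Section~\ref{sec:description} and analyze it in Section~\ref{sec:analysis}.

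\begin{theorem}\label{thm:main}
Fix a communication pattern with mixing time $\tmix$ and let $s\in[n]$.
Protocol \sieve uses $O(s\log^2n)$ bits per node.
On every input with bias $\alpha>0$, w.h.p.\ the nodes know the plurality opinion after $O(T\cdot\tmix)$ rounds, where
\[
T=\min\left\{\ceil*{\frac{\min\{k,1/\alpha\}}{s}},\ \ceil*{\frac{\sqrt{\log n}}{s\,\alpha\sqrt n}}\cdot\log n\right\}.
\]
\end{theorem}

Solving for $s$ gives~\eqref{eq:tradeoff}.
Together with Lemma~\ref{lem:mixing}, the theorem yields the following bounds.

\begin{corollary}\label{cor:models}
Let $G$ be connected and $d$-regular, and let $T$ be as in Theorem~\ref{thm:main}.
With $O(s\log^2n)$ bits per node, w.h.p.\ the nodes know the plurality opinion after
\begin{enumerate}
\item $O\bigl(T\cdot\frac{\log n}{1-\lambda_2}\bigr)$ rounds in the diffusion model,
\item $O\bigl(\frac{T}{d\,\pmin}\cdot\frac{\log n}{1-\lambda_2}\bigr)$ rounds in the random matching model, and
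\item $O\bigl(T\cdot n\cdot\frac{\log n}{1-\lambda_2}\bigr)$ rounds in the sequential model.
\end{enumerate}
\end{corollary}

We derive Theorem~\ref{thm:main} from a more precise statement.
Its first two parts make no assumption on the bias.

\begin{theorem}\label{thm:refined}
Fix a communication pattern and an input.
Each of the following holds w.h.p.\ for \sieve.
\begin{enumerate}
\item\label{it:heavy} The nodes know a plurality opinion after $O\bigl(\ceil{n/(s\,n_1)}\cdot\tmix\bigr)$ rounds.
\item\label{it:approx} For $g\in[n_1]$, after $O\bigl(\ceil{\sqrt{n\log n}/(sg)}\cdot\tmix\log n\bigr)$ rounds and at all later times, the nodes agree on an opinion whose support exceeds $n_1-g$.
\item\label{it:instance} If $\alpha>0$, the nodes know the plurality opinion after $O\bigl(\ceil{B/s}\cdot\tmix\log n\bigr)$ rounds, where
\[
B=\min_{j\geq1}\ \max\left\{j,\ \frac{\sqrt{n\log n}}{n_1-n_{j+1}}\right\}.
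\]
\end{enumerate}
\end{theorem}

Part~\ref{it:approx} with $g=1$ finds a plurality opinion even if there are ties.
Part~\ref{it:instance} matches, up to logarithmic factors, the dependence on the input obtained in~\cite{KLS08} for static networks.
Indeed, for $j=\floor{4F_2/n_1^2}$ we have $n_{j+1}<n_1/2$, and $F_2\geq\max\{n,n_1^2\}$ then gives $B=O(\sqrt{\log n}\cdot F_2/n_1^2)$.

\subsection{Protocol Description}\label{sec:description}
Time is divided into \emph{phases} of $\tmix$ rounds.
Each of the following four routines takes one phase, and several of them can run side by side.

\begin{itemize}
\item \textsc{Flood}.
Some nodes propose a value.
In every round, each node sends the smallest value it has seen over its active edges.
(Flooding the largest value is symmetric.)
\item \textsc{Draw}.
Some nodes propose a value and attach an independent, uniformly random priority from $[n^3]$.
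The nodes flood the lexicographically smallest pair of priority and value, and this value is the result.
\item \textsc{Count}.
The nodes of a set $S$ start with load $\gamma=4n^2\tmix$, all others with load $0$.
In every round, a node with load $\ell$ sends $\floor{\ell/(2\Delta)}$ units over each active edge.
The result at a node with final load $\ell$ is the integer closest to $n\ell/\gamma$.
\item \textsc{Walk}.
Tokens perform independent random walks according to the matrices $\rw_t$.
\end{itemize}

\begin{lemma}\label{lem:routines}
\textsc{Flood} always delivers the smallest proposal to all nodes, and \textsc{Count} always returns $\abs S$ at all nodes.
In \textsc{Draw}, all nodes obtain the same result.
With probability at least $1-1/n$ the priorities are distinct, and conditioned on this the result is the value of a uniformly random proposer.
\end{lemma}
\begin{proof}
Let $\win$ be the product of the phase's matrices.
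By~\eqref{eq:uniform}, all entries of $\win$ are positive.
Hence any node can reach any other along edges that are active at increasing times, which proves the claim on \textsc{Flood}.
The claim on \textsc{Draw} follows by symmetry and a union bound over pairs of proposers.

In \textsc{Count}, the load vectors satisfy $\bm\ell_t=\bm\ell_{t-1}\rw_t+\bm\varepsilon_t$ with $\norm{\bm\varepsilon_t}_\infty\leq\Delta\leq n$.
No $\rw_t$ increases the maximum norm, so the final loads are within $n\tmix$ of the entries of $\bm\ell_0\win$.
These entries are within $\gamma n^{-5}$ of their mean $\gamma\abs S/n$.
Thus every final load $\ell$ satisfies $\abs{n\ell/\gamma-\abs S}\leq1/4+n^{-4}<1/2$.
\end{proof}

Two phases form an \emph{iteration}.
An \emph{epoch} consists of the iterations $0,1,\dots,J$, where $J=\ceil{\log n}+1$.
Epochs are numbered $r=1,2,\dots$, and the counter $r$ stops growing at $n$.
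In each epoch the nodes run $L=\ceil{c\,s\ln n}$ independent \emph{trials} in parallel, where $c$ is a sufficiently large constant.
Listing~\ref{lst:sieve} shows one trial, which has three parts.

The \emph{filter part} selects a random set of opinions.
Fix a prime $q$ with $k+n^2<q\leq2(k+n^2)$.
The nodes draw $(a,b)\in\mathbb Z_q^2$, and opinion $i$ \emph{passes} if $(ai+b)\bmod q<\ceil{q/(sr)}$.
For uniform $(a,b)$, the opinions pass pairwise independently~\cite{CW79}, each with probability
\begin{equation}\label{eq:theta}
\theta_r=\frac{\ceil{q/(sr)}}{q}\in\left[\frac1{sr},\frac2{sr}\right].
\end{equation}
Each node whose opinion passes creates a token, called a \emph{seed}, labeled with its opinion.

The \emph{squaring part} turns the seeds into about $n$ copies and scatters them.
A node that ends up with exactly two copies creates a new seed if their labels agree.
This roughly squares the frequencies of the labels.
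At the beginning of an iteration, every node holds at most one seed per trial.

The \emph{test part} counts the supporters of certain \emph{candidates} in the original input.
The variables $\plu_u$ and $\cnt_u$ hold the best candidate so far and its support, and $\plu_u$ is the output of $u$.
These two variables are shared by all trials, and all nodes process the candidates in the same order.

\begin{lstlisting}[float=t,label={lst:sieve},caption={One trial of \sieve in epoch $r$, as executed by node $u$. At time zero, $(\plu_u,\cnt_u)=(o_u,0)$. Remaining seeds are discarded at the end of the epoch.}]
in iteration $0$:                                  $\textbf{\{filter part\}}$
   phase 1: propose a uniform $(a,b)\in\mathbb Z_q^2$ and $\textsc{Draw}$ one of the proposals
   phase 2: if $o_u$ passes, create a seed labeled $o_u$

in iterations $1,\dots,J$:                           $\textbf{\{squaring part\}}$
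   phase 1: $y:=\textsc{Count}$ of the nodes that hold a seed
            if there is a seed, $\textsc{Draw}$ the label of a seed as a candidate
            the seeds $\textsc{Walk}$
   phase 2: replace each seed by an independent $\Poi(n/y)$ number of copies
            the copies $\textsc{Walk}$
            if $u$ holds exactly two copies and both have label $i$, create a seed labeled $i$
            discard all copies

in iterations $0,\dots,J$:                           $\textbf{\{test part\}}$
   phase 1: propose $o_u$ and $\textsc{Draw}$ one of the proposals as a candidate
   phase 2: for each candidate $i$ of this iteration:
               $f:=\textsc{Count}$ of the nodes $v$ with $o_v=i$
               if $f>\cnt_u$, set $(\plu_u,\cnt_u):=(i,f)$
\end{lstlisting}

A node stores tokens with the same trial and label as one \emph{packet}, consisting of the trial, the label, and the multiplicity.
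It has room for $12L$ packets of multiplicity at most $n^2$.
If it would exceed one of these limits, it \emph{overflows} and discards all its packets.
Each packet takes $O(\log n)$ bits.
So do the other variables of a trial and the counters for rounds, iterations, and epochs.
The memory is therefore always $O(L\log n)=O(s\log^2n)$ bits, and messages obey the same bound.

\subsection{Analysis of \sieve}\label{sec:analysis}
Fix the pattern and the input, and set
\[
\eta=5\sqrt{\ln n/n}\qquad\text{and}\qquad A_g=\{i\in[k]:f(i)>n_1-g\}\quad\text{for }g\in[n_1].
\]
We analyze the \emph{unbounded process}, in which nodes keep their packets when they overflow.
Its trials are mutually independent, and it coincides with \sieve up to the first overflow.
The analysis rests on two lemmas, which we prove after deriving the theorems from them.

\begin{lemma}\label{lem:trial}
Let $g\in[n_1]$ and consider a trial of the unbounded process in an epoch $r$ with $\theta_r\leq g/(128\eta n)$.
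\begin{enumerate}
\item With probability at least $\theta_r/7$, the trial has a candidate from $A_g$.
\item If also $\theta_r\leq1/(4\abs{A_g})$, then with probability at least $\theta_r/7$ it has the candidate $i^*$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:overflow}
W.h.p.\ no node overflows during the first $n$ epochs.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:refined}]
By Lemma~\ref{lem:routines}, all nodes see the same candidates and their true supports, whether or not there are overflows.
So from the end of the first iteration on, they all output the earliest candidate of largest support.
It suffices to bound the time until a suitable candidate is tested.

For Theorem~\ref{thm:refined}\ref{it:heavy}, we only use the candidates drawn in the test part.
These are independent, there are $L$ of them per iteration, and each equals $i^*$ with probability at least $n_1/(2n)$.
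After $\ceil{n/(sn_1)}$ iterations, all have missed $i^*$ with probability at most $e^{-L/(2s)}\leq n^{-c/2}$.

For part~\ref{it:approx}, let $\theta^*=g/(128\eta n)$.
For part~\ref{it:instance}, take an index $j$ that attains $B$ and put $g=n_1-n_{j+1}$, so that $\abs{A_g}\leq j$.
In this case let $\theta^*=\min\{g/(128\eta n),1/(4j)\}=\Omega(1/B)$.
In both cases set $R=\ceil{2/(s\theta^*)}$.
We have $R=O(\sqrt{n\log n})$, because $g\geq1$ in part~\ref{it:approx} and $B\leq\sqrt{n\log n}$ in part~\ref{it:instance}.
In particular, $2R\leq n$.

By~\eqref{eq:theta}, the epochs $r$ with $R\leq r<2R$ satisfy $1/(2sR)\leq\theta_r\leq\theta^*$.
They contain $LR$ independent trials.
By Lemma~\ref{lem:trial}, the probability that none of these has a candidate from $A_g$ (respectively, the candidate $i^*$) is at most
\[
\exp\left(-\frac{LR}{14sR}\right)\leq n^{-c/14}.
\]
By Lemma~\ref{lem:overflow}, w.h.p.\ \sieve agrees with the unbounded process during these epochs.
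They end after $O(R\cdot\tmix\log n)$ rounds, which proves both parts.

Theorem~\ref{thm:main} follows from part~\ref{it:heavy}, since $n/n_1\leq\min\{k,1/\alpha\}$, and from part~\ref{it:approx} with $g=\alpha n$, since $A_{\alpha n}=\{i^*\}$.
\end{proof}

The argument for part~\ref{it:heavy} also shows that on an infinite pattern with mixing time $\tmix$, the nodes eventually know a plurality opinion with probability one.

\subsubsection*{Amplifying the Lead by Squaring}
Consider a nonempty collection of seeds in one trial.
Let $p_i$ be the fraction of seeds with label $i$.
For a set $A$ of opinions, write
\[
p(A)=\sum_{i\in A}p_i\qquad\text{and}\qquad\lead_A(\bm p)=\max_{i\in A}p_i-\max_{i\notin A}p_i,
\]
where an empty maximum is $0$.
The next lemma shows that the lead of $A$ grows for as long as $A$ does not hold the majority of the seeds.
It does not depend on how many seeds or labels there are.

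\begin{lemma}\label{lem:square}
Suppose that an iteration of the unbounded process starts with $p(A)\leq1/2$ and $\beta:=\lead_A(\bm p)\geq16\eta$.
With probability at least $1-3n^{-2}$, it ends with a nonempty collection of seeds whose frequencies $\bm p'$ satisfy $\lead_A(\bm p')\geq3\beta/2$.
\end{lemma}
\begin{proof}
Condition on the positions of the seeds after phase~1.
By~\eqref{eq:uniform}, the final position of a copy is within total variation distance $n^{-4}$ of the uniform distribution.
The expected number of copies is $n$.
So, at the price of an error probability of $n^{-3}$, we may assume that the copies land on independent, uniformly random nodes.

The number of copies with label $i$ is $\Poi(np_i)$, independently for different $i$.
Hence the numbers of copies with label $i$ at node $v$ are $\Poi(p_i)$ and independent over all pairs $(i,v)$.
A node therefore creates a seed with label $i$ with probability
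\[
\frac{e^{-p_i}p_i^2}{2}\cdot e^{-(1-p_i)}=\frac{p_i^2}{2e},
\]
independently of the other nodes.
Let $Y_i$ be the number of new seeds with label $i$ and let $Y=\sum_iY_i$.
Then $Y_i\sim\Bin(n,p_i^2/(2e))$ and $Y\sim\Bin(n,\norm{\bm p}_2^2/(2e))$.

We use a square-root form of the Chernoff bound (cf.~\cite{Oka59}).
If $Z$ is binomial with mean $\mu>0$, then $\Pr(Z\geq z)$ for $z\geq\mu$, and $\Pr(Z\leq z)$ for $0\leq z\leq\mu$, are at most $\exp(-(z\ln(z/\mu)-z+\mu))$.
Since $z\ln(z/\mu)\geq2z-2\sqrt{z\mu}$, this is at most $\exp(-(\sqrt z-\sqrt\mu)^2)$.
Consequently,
\[
\Pr\left(\abs[\big]{\sqrt Z-\sqrt\mu}\geq\sqrt{3\ln n}\right)\leq2n^{-3}.
\]
Put $x_i=\sqrt{2eY_i/n}$ and $X=\sqrt{2eY/n}$.
At most $n$ labels are present, and $\sqrt{6e}<5$.
Thus, except with total probability at most $3n^{-2}$,
\[
\abs{x_i-p_i}\leq\eta\quad\text{for all }i,\qquad\text{and}\qquad X\leq\norm{\bm p}_2+\eta.
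\]

Assume these inequalities, and let $a=\max_{i\in A}p_i$ and $b=\max_{i\notin A}p_i$, so that $\beta=a-b$.
As $a>\eta$, there is a new seed, and $p'_i=x_i^2/X^2$.
Since $a\geq b$ and $p(A)\leq1/2$,
\[
\norm{\bm p}_2^2\leq a\cdot p(A)+b\cdot(1-p(A))\leq\frac{a+b}{2}.
\]
Moreover, $\norm{\bm p}_2\geq a\geq16\eta$ gives $X\leq\frac{17}{16}\norm{\bm p}_2$.
We conclude that
\[
\lead_A(\bm p')\geq\frac{(a-\eta)^2-(b+\eta)^2}{X^2}=\frac{(\beta-2\eta)(a+b)}{X^2}\geq\frac78\,\beta\cdot2\left(\frac{16}{17}\right)^2\geq\frac32\,\beta.\qedhere
\]
\end{proof}

Call a nonempty collection of seeds \emph{ready for $A$} if $p(A)>1/2$ or $\lead_A(\bm p)\geq16\eta$.

\begin{lemma}\label{lem:ready}
If the seeds created by the filter part are ready for $A$, then with probability at least $1/3$ the trial has a candidate from $A$ in the unbounded process.
\end{lemma}
\begin{proof}
A lead is at most $1$, whereas $(3/2)^{J-1}\cdot16\eta>1$.
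By Lemma~\ref{lem:square}, with probability at least $1-3Jn^{-2}$ one of the iterations $1,\dots,J$ therefore starts with $p(A)>1/2$.
The first such iteration draws a seed using fresh priorities.
Its label belongs to $A$ with probability at least $(1-1/n)/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:trial}]
Write $\theta=\theta_r$, and let $A=A_g$ in part~(a) and $A=\{i^*\}$ in part~(b).
With probability at least $1-1/n$, the priorities in the filter part are distinct, and then $(a,b)$ is uniform.
Opinion $i^*$ passes with probability $\theta$.
Conditioned on this, each other opinion still passes with probability $\theta$.
By Markov's inequality, with probability at least $3/4$ there are at most $4\theta n$ seeds with labels other than $i^*$.
In part~(b), with probability at least $3/4$ no other opinion of $A_g$ passes.
All the required events hold together with probability at least $(1-1/n)\theta/2$.

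In this case the seeds are ready for $A$.
Indeed, if $n_1>4\theta n$, then $p(A)>1/2$.
Otherwise there are at most $8\theta n$ seeds.
Of these, $n_1$ have label $i^*$, and each label outside $A$ occurs at most $n_1-g$ times.
So the lead is at least $g/(8\theta n)\geq16\eta$.
Lemma~\ref{lem:ready} gives the success probability $(1-1/n)\theta/6\geq\theta/7$.
\end{proof}

\subsubsection*{Bounding the Number of Packets}
The seeds of a trial may start in one corner of the network, and each may have up to about $n$ copies.
This is why the seeds walk for a full phase before they are copied.

\begin{proof}[Proof of Lemma~\ref{lem:overflow}]
We work with the unbounded process.
Fix a node $v$ and a moment during an iteration, and condition on the seeds of all $L$ trials at the start of this iteration.
For a seed $z$, let $Z_z$ indicate that $z$ or one of its copies is at $v$ at this moment.
The $Z_z$ are independent, and their sum bounds the number of packets at $v$.
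Let $\win$ be the product of the matrices of the rounds that have elapsed in the iteration.

Consider one trial, whose seeds start on a set $S$ of $y$ distinct nodes.
In phase~1, its indicators have total expectation $\sum_{u\in S}\win[u,v]\leq1$, as $\win$ is doubly stochastic.
In phase~2, the elapsed rounds are smoothing.
By~\eqref{eq:uniform}, the total expectation is then at most $\sum_{u\in S}(n/y)\win[u,v]\leq2$.
Summing over the trials gives $\E[\sum_zZ_z]\leq2L$.
By~\eqref{eq:chernoff}, node $v$ holds more than $12L$ packets with probability at most $2^{-12L}$.

A trial has at most $n$ seeds, and its number of copies in an iteration is $\Poi(n)$ or zero.
By~\eqref{eq:chernoff}, this number exceeds $n^2$ with probability at most $2^{-n^2}$.
There are polynomially many nodes, rounds, and trials in the first $n$ epochs, and $L\geq c\ln n$.
A union bound proves the lemma.
\end{proof}

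\subsubsection*{Removing the Global Clock}
Population protocols differ from the sequential model on the clique in that agents do not know the current time.
A standard phase clock bridges this difference.

\begin{corollary}\label{cor:population}
There is a randomized population protocol with $O(\log^2n)$ bits per agent that, on every input with bias $\alpha>0$, w.h.p.\ converges to the plurality opinion in parallel time
\[
O\left(\min\left\{k\log n,\ \ceil*{\frac{\sqrt{\log n}}{\alpha\sqrt n}}\log^2n\right\}\right).
\]
\end{corollary}
\begin{proof}
Let $\tau=\Theta(n\log n)$ be the bound of Lemma~\ref{lem:mixing} for the clique, and let $D$ be a sufficiently large multiple of $\ceil{\tau/n}$.
An agent stores its phase number and counts its interactions in this phase.
It enters the next phase when this count reaches $D$ or when it meets an agent in a later phase.
Two agents execute a round of \sieve with $s=1$ only if they are in the same phase.
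Agents stop executing \sieve when they reach phase $n^2$.

By Lemma~\ref{lem:mixing} and~\eqref{eq:chernoff}, w.h.p.\ the following holds throughout the first $n^4$ steps: any $\tau$ consecutive steps are smoothing, and no agent has $D$ interactions within $2\tau$ consecutive steps.
Suppose that the first agent enters phase $j$ in step $t$.
Then nobody enters phase $j+1$ by step $t+2\tau$.
As in \textsc{Flood}, everybody is in phase $j$ by step $t+\tau$, so the next $\tau$ steps all belong to phase $j$.
Some agent enters phase $j+1$ by step $t+\tau+nD$.

Thus agents are never more than one phase apart, and the interactions of each phase form a smoothing sequence of length $O(n\log n)$.
These sequences depend on the schedule only.
Concatenating them gives a fixed pattern on which \sieve has the same execution.
Our analysis uses only that each phase is smoothing and that its length has a known polynomial bound, which replaces $\tmix$ in the definition of $\gamma$.
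Hence the $O(T)$ phases of Theorem~\ref{thm:main} suffice, and each takes $O(\log n)$ parallel time.
\end{proof}

\section{Protocol \slice}\label{sec:slice}
We now consider protocols that treat opinions as elements of an ordered set, in the spirit of~\cite{FL87}.

\begin{definition}
In a \emph{comparison-based protocol with $m$ registers}, each node has $m$ registers for opinions.
Initially one of them holds the node's own opinion and the others are empty.
A node can copy or discard the content of a register, send it over an active edge, and compare any two opinions that it stores or has just received, with outcome $<$, $=$, or $>$.
No other operation reads or writes an opinion, and the output is the content of a register.
Nodes may also store and send an unlimited amount of other data, whose initial value is independent of the input.
\end{definition}

The other data may include identifiers and shared random bits.

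\myparagraph{Protocol Description}
Only the filter part of \sieve is not comparison-based.
\slice replaces it as follows.
In epoch $r$ let $w=\max\{2,n/(sr)\}$.
In phase~1, the nodes draw the opinion $z$ of a random node.
In phase~2, each node becomes a \emph{pivot} independently with probability $1/w$.
The nodes flood the largest opinion $a\leq z$ and the smallest opinion $b\geq z$ held by a pivot, where $a=-\infty$ or $b=\infty$ if there is no such pivot.
If $a=z$, then only $z$ passes.
Otherwise, the opinions strictly between $a$ and $b$ pass.

\myparagraph{Analysis of \slice}
The proof follows that of Theorem~\ref{thm:main}, with a new estimate for the filter.

\begin{theorem}\label{thm:slice}
\slice is a comparison-based protocol with $O(s\log n)$ registers, and it satisfies the time and memory bounds of Theorem~\ref{thm:main}.
\end{theorem}
\begin{proof}
A node stores $O(L)$ opinions.
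Lemmas~\ref{lem:overflow}, \ref{lem:square}, and~\ref{lem:ready} and the proof of Theorem~\ref{thm:refined}\ref{it:heavy} do not depend on the filter.
We claim that, with probability at least $w/(40n)$, either $i^*$ alone passes, or $i^*$ passes and there are at most $6w$ seeds.

First let $n_1\geq w$.
With probability at least $1/2$, some supporter of $i^*$ is a pivot.
Independently, $z=i^*$ with probability at least $(1-1/n)w/n$.
If both happen, $i^*$ alone passes.

Now let $n_1<w$.
Starting from $\{i^*\}$, add one adjacent opinion at a time until the resulting interval $I$ has total support at least $w$.
This support is then less than $2w$.
With probability at least $(1-1/w)^{2w}\geq1/16$, no pivot has its opinion in $I$.
Condition on this event.
List the nodes with opinions above $I$ in increasing order of opinion, and those with opinions below $I$ in decreasing order.
In each list, the expected number of nodes before the first pivot is at most $w$.
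So with probability at least $1/2$, the two numbers add up to at most $4w$.
Independently, $z\in I$ with probability at least $(1-1/n)w/n$.
In that case all of $I$ passes, and every other passing node precedes the first pivot in its list.
The claim follows, since $(1-1/n)/32\geq1/40$.

Let $g=\alpha n$ and $R=\ceil{96\eta n/(sg)}$, and note that $2R\leq n$.
For $R\leq r<2R$ we have $w\leq g/(96\eta)$, because $g/(96\eta)\geq2$ for large $n$.
Then $g/(6w)\geq16\eta$, and in both cases of the claim the seeds are ready for $\{i^*\}$.
By Lemma~\ref{lem:ready}, each trial of these epochs has the candidate $i^*$ with probability at least $w/(120n)\geq1/(240sR)$.
All $LR$ trials fail with probability at most $n^{-c/240}$.
\end{proof}

\myparagraph{A Lower Bound}
As in the classical comparison bound for element distinctness, a protocol has to compare many specific pairs of opinions.
Under random matchings, it can do so only by making many copies of them.

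\begin{theorem}\label{thm:lower}
Let $n$ be even, $\alpha n\in\mathbb N$, and $\kappa:=\min\{k-1,1/\alpha\}\geq18$.
Let $\tau\geq c_0\log n$ for a suitable constant $c_0$.
Consider a comparison-based protocol with $m$ registers.
Suppose that for every pattern on the clique with $\Delta=1$ and $\tmix\leq\tau$, and for every input with bias $\alpha$, all nodes output the plurality opinion after $R$ rounds with probability at least $2/3$.
Then
\[
R\cdot m=\Omega\left(\frac{\tau}{\log n}\cdot\sqrt{\frac{\kappa}{\alpha n}}\right).
\]
In particular, $R\cdot m=\Omega\bigl(\tau/(\alpha\sqrt n\log n)\bigr)$ if $k>1/\alpha$.
\end{theorem}
\begin{proof}
\emph{The pattern.}
By Lemma~\ref{lem:mixing}, independent uniformly random perfect matchings on the clique have w.h.p.\ mixing time at most some $\tau_0=O(\log n)$.
Let $\sigma=\floor{\tau/\tau_0}\geq1$.
We activate such a matching in every $\sigma$-th round and no edge in the other rounds.
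W.h.p.\ this pattern has $\tmix\leq\tau$.
So on every input with bias $\alpha$, the protocol succeeds on the random pattern with probability at least $1/2$.
The first $R$ rounds contain $R'\leq R/\sigma$ matchings.

\emph{The inputs.}
Let $g=\alpha n$, $\ell=\ceil{n/(g(k-1))}$, and $K=\floor{n/(\ell g)}$.
Then $K\leq k-1$.
Also $\ell g\leq2n/\kappa$, so $K\geq\floor{\kappa/2}\geq9$.
In the \emph{reference input}, each opinion $i\in[K]$ is held by $\ell$ \emph{groups} of $g$ nodes.
The remaining nodes, fewer than $\ell g$, form one more group and have opinion $K+1$.
Let $i(C)$ be the opinion of group $C$ in the reference input, and let $\mathcal C$ be the set of the $(K-1)\ell$ groups with $i(C)<K$.
For $C\in\mathcal C$, the input $I_C$ arises by changing the opinion of $C$ to $i(C)+1$.
It has bias $\alpha$ and plurality opinion $i(C)+1$.

\emph{Indistinguishability.}
Every register content is a copy of the opinion of some node, and we say that it \emph{comes from} that node's group.
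Call a group $C'\neq C$ a \emph{rival} of $C$ if $i(C')\in\{i(C),i(C)+1\}$.
A comparison has the same outcome on $I_C$ as on the reference input, unless one content comes from $C$ and the other from a rival of $C$.

Run the protocol on all these inputs with the same pattern and the same random choices.
Say that $C$ is \emph{checked} in a round if, on the reference input, a node that stores a content from $C$ is matched with a node that stores a content from a rival of $C$.
Before $C$ is checked for the first time, no node has had access to both kinds of content.
Up to then, the execution on $I_C$ performs the same operations as the reference execution.

Fix a node, and let its output after $R$ rounds of the reference execution come from the group $C_0$.
(If the output register is empty, the node is wrong for every unchecked $C$.)
If $C$ is never checked, the output on $I_C$ also comes from $C_0$.
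It is then correct only if $C=C_0$ or $i(C)+1=i(C_0)$.
This holds for at most $\ell+1\leq2\ell$ groups $C$.
Summing the success probabilities over $\mathcal C$, we get
\begin{equation}\label{eq:checked}
\E[\text{number of checked groups}]\geq\frac{(K-1)\ell}{2}-2\ell\geq\frac{(K-1)\ell}{4}.
\end{equation}

\emph{Few groups are checked.}
Condition on the reference execution before one of the matchings is chosen.
Let $a_C$ be the number of nodes that store a content from $C$, and let $b_C$ be the number of nodes that store one of the opinions $i(C)$ and $i(C)+1$.
There are $nm$ registers, so $\sum_Ca_C\leq nm$ and $\sum_Cb_C\leq2\ell nm$.
Two given nodes are matched with probability $1/(n-1)$.
Hence $C$ is checked in this round with probability at most
\[
\min\left\{1,\frac{a_Cb_C}{n-1}\right\}\leq\sqrt{\frac{a_Cb_C}{n-1}}.
\]
By the Cauchy--Schwarz inequality, the expected number of groups checked in this round is at most $\sqrt{2\ell n^2m^2/(n-1)}\leq2m\sqrt{\ell n}$.
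Combining this with~\eqref{eq:checked} and with $\ell>n/(g(K+1))$ yields
\[
R'\cdot m\geq\frac{K-1}{8}\sqrt{\frac{\ell}{n}}\geq\frac{K-1}{8\sqrt{g(K+1)}}=\Omega\left(\sqrt{\frac{\kappa}{\alpha n}}\right).
\]
The theorem follows from $R\geq\sigma R'$ and $\sigma=\Omega(\tau/\log n)$.
\end{proof}

Let $\alpha\leq1/\sqrt n$, $k>1/\alpha$, and $s\leq1/(\alpha\sqrt n)$.
By Theorem~\ref{thm:slice}, the product of the run time and the number of registers of \slice is $O(\tmix\log^{5/2}n/(\alpha\sqrt n))$.
By Theorem~\ref{thm:lower}, this is optimal among comparison-based protocols up to a factor of $O(\log^{7/2}n)$, for every such $s$ and every polynomial bound $\tmix\geq c_0\log n$ on the mixing time.

\end{document}
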